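\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newcommand\qed{\hfill$\square$}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\qed\smallskip}
\newcommand\case[1]{\vspace{4pt}\underline{\bf #1}$^\circ$) }
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\C{{\mathcal C}}
\newcommand\PP{{\mathcal P}}
\newcommand\hht{h_{\text{top}}}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\sk[2]{\langle #1,#2\rangle}

\begin{document}
\title{Integrable contact sub-Riemannian geodesic flows\\
with positive entropy in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
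In every odd dimension greater than three we construct closed contact
sub-Riemannian manifolds whose geodesic flows are smoothly integrable and have
positive topological entropy. We also determine which hyperbolic toral
automorphisms occur as the monodromy of a separable contact structure.
\end{abstract}

\section*{Introduction}

A {\em sub-Riemannian structure\/} on a manifold $M$ consists of a completely
non-holonomic distribution $\Pi\subset TM$ and a metric $g$ on it. It is
{\em contact\/} if $\Pi$ is a contact distribution. In that case all geodesics
are projections of trajectories of a fiberwise quadratic Hamiltonian $H$ on
$T^*M$. We call the geodesic flow {\em $C^\infty$-integrable\/} if there are
$\dim M$ smooth Poisson-commuting functions on $T^*M$, one of which is $H$,
such that the compact regular components of their common levels (Liouville
tori) fill an open set of full measure. The {\em topological entropy\/} of the
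flow is the supremum of its entropies on compact invariant subsets of the
non-compact level $Q=\{H=1/2\}$.

For $A\in\op{GL}_n(\Z)$ let $M_A$ be the suspension of $A:T^n\to T^n$.
Developing an idea of Butler \cite{B1}, Bolsinov and Taimanov \cite{BT1,BT2}
found Riemannian metrics on such manifolds whose geodesic flows are
$C^\infty$-integrable and have positive entropy; see \cite{B2} for further
families. Kruglikov \cite[Theorem 1]{K} obtained the same phenomenon for
contact sub-Riemannian structures on the three-manifolds $M_A$,
$A\in\op{SL}_2(\Z)$. For hyperbolic $A$ he computed the entropy and excluded
geometrically simple sets of integrals, in particular analytic ones that are
polynomial in momenta.

His Remark 1 points out that the construction extends to larger matrices, but
that the resulting distributions are very degenerate and never contact.
Integrable sub-Riemannian flows of higher dimension have since been studied on
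various homogeneous spaces, see for instance \cite{BLT,J}. We know of no
integrable contact example with positive entropy in dimension greater than
three. Our first theorem gives one in each such dimension.

\begin{theorem}\label{th1}
Let $A\in\op{GL}_2(\Z)$ be hyperbolic with spectral radius $\la$, and let
$m\ge1$. There is an $S^{2m}$-bundle $M^{2m+3}\to M_A$, equal to
$M_A\times S^{2m}$ when the eigenvalues of $A$ are positive, with a
real-analytic contact sub-Riemannian structure such that:
\begin{itemize}
\item[\rm(a)] the geodesic flow is $C^\infty$-integrable;
\item[\rm(b)] its topological entropy equals $\ln\la$;
\item[\rm(c)] it does not have $\dim M$ functionally independent commuting
real-analytic integrals, even on the region $\{H>0\}$.
\end{itemize}
\end{theorem}

In (c) nothing is assumed about the dependence of the integrals on momenta or
about the compactness of their levels. For Riemannian metrics such a statement
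would follow from Taimanov's theorem \cite{T}, or from the recent proofs that
analytic integrability forces zero entropy \cite{CJ,LLZ}. Those results are
stated for a compact energy level, so we argue directly.

We next consider larger matrices. Call $A\in\op{GL}_n(\Z)$ {\em conformal\/}
if it is diagonalizable over $\CC$ and its spectrum lies on two circles
$|z|=\la^{\pm1}$, $\la>1$. Then $n=2k$ and $\hht(A)=k\ln\la$. All hyperbolic
$2\times2$ matrices are conformal, and so is the companion matrix of
$z^{2k}-3z^k+1$.

\begin{theorem}\label{th2}
Let $A\in\op{GL}_{2k}(\Z)$ be conformal, $k\ge2$. There is an
$S^{k-1}\times S^{k-1}$-bundle $M^{4k-1}\to M_A$ with a real-analytic contact
sub-Riemannian structure whose geodesic flow satisfies {\rm(a)} and {\rm(c)}
and has topological entropy $k\ln\la$.
\end{theorem}

For $k=2$ the fiber is a torus. This gives higher-dimensional contact examples
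on toral suspensions themselves.

\begin{cor}\label{cor1}
Let $A_0\in\op{SL}_2(\Z)$ have trace greater than $2$, and let $E$ be the unit
$2\times2$ matrix. The seven-manifold $M_{A_0\oplus A_0\oplus E}$ carries a
contact sub-Riemannian structure with $C^\infty$-integrable geodesic flow of
entropy $2\hht(A_0)$.
\end{cor}

One would like to have such examples for every hyperbolic matrix. We show that
this is impossible for structures in which the coordinate along the base
circle separates. Let $N$ be a closed connected manifold, possibly a point,
and $\psi$ a diffeomorphism of $N$. Let $M$ be the quotient of
$\C=T^n\times N\times\R$ by
\begin{equation}\label{deck}
\hat A(y,\nu,t)=(Ay,\psi(\nu),t+1).
\end{equation}
We denote the momenta conjugate to $y,\nu,t$ by $p,\zeta,p_t$.

\begin{dfn}
A sub-Riemannian structure on $M$ is {\em separable\/} if its Hamiltonian on
$T^*\C$ is $H=\frac12p_t^2+H_t$, where the $H_t$ are $T^n$-invariant functions
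on $T^*(T^n\times N)$, $\{H_t,H_{t'}\}=0$ for all $t,t'$, and each
$H_t|_{p=0}$ is the Hamiltonian of a $\psi$-invariant Riemannian metric on $N$.
\end{dfn}

The metrics on suspensions in \cite{BT1,BT2,K} are separable with $N$ a point.
The structures of Theorems \ref{th1} and \ref{th2} are separable too.

\begin{theorem}\label{th3}
For a hyperbolic $A\in\op{GL}_n(\Z)$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] for some $(N,\psi)$ the manifold $M$ has a separable contact
structure;
\item[\rm(ii)] for some $(N,\psi)$ it has a separable contact structure with
$C^\infty$-integrable geodesic flow of entropy $\hht(A)$;
\item[\rm(iii)] $A$ is conformal.
\end{itemize}
\end{theorem}

\begin{rk}
The contact distributions we use come from known constructions. In Theorem
\ref{th1}, for positive eigenvalues, $M$ is the boundary of the product of a
ball in $\CC^m$ with the Liouville domain $M_A\times[-1,1]$ of Geiges and
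Mitsumatsu \cite{G,Mi}; such stabilizations are studied in \cite{BC}. In
Theorem \ref{th2} it is a compact quotient of a contact product, cf.\
\cite[\S7]{MNW}. What is new is the metric. It splits the flow into a motion in
$t$ and a spherical pendulum, or a pair of coupled pendula, whose gravity is
an integral preserved by the monodromy.
\end{rk}

Section \ref{S1} collects the tools. Theorems \ref{th1} and \ref{th2} are
proved together in \S\ref{S2}, and Theorem \ref{th3} in \S\ref{S3}.

\section{Hamiltonians and entropy}\label{S1}

\subsection{\sl Contact Hamiltonians.}\label{S1.1}

Let $H$ be a non-negative fiberwise quadratic function on $T^*M$ whose zero
set is a line subbundle. Then $2H$ is dual to a metric on the hyperplane
distribution $\Pi$ annihilated by this subbundle. Let $\Sigma$ be the set
$\{H=0\}$ with the zero section removed. The distribution $\Pi$ is contact if
and only if $\Sigma$ is a symplectic submanifold of $T^*M$. In terms of a
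local defining form $\alpha$, this says that $d(s\alpha)$ is symplectic on
$M\times\{s>0\}$. The Hamiltonian field of a function $f$ is denoted
$\op{sgrad}f$.

\subsection{\sl Entropy of extensions.}\label{S1.2}

For the variational principle and other standard facts see \cite{KH}. If $K$
is a compact, not necessarily invariant, subset of a flow, let $h(K)$ be the
exponential growth rate in $T$ of the least size of a
$(T,\varepsilon)$-spanning set for $K$, in the limit $\varepsilon\to0$.
Bowen's inequality \cite[Theorem 17]{Bo} says that for a factor map
$\pi:X\to X'$ of flows on compact metric spaces
\begin{equation}\label{bowen}
\hht(X)\le\hht(X')+\sup_{x'\in X'}h\bigl(\pi^{-1}(x')\bigr).
\end{equation}
In particular, the entropy does not change under the quotient by a compact
group commuting with the flow. Also, it is the supremum of the entropies on
the levels of any continuous first integral.

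\subsection{\sl Flows in dimension two.}

Young \cite{Y} proved that a continuous flow on a closed surface has zero
entropy. We need this for singular surfaces.

\begin{lem}\label{dim2}
A continuous flow on a compact semi-algebraic set $X$ of dimension at most $2$
has zero topological entropy.
\end{lem}

\begin{proof}
Triangulate $X$. The set $S$ of points having a neighborhood homeomorphic to
$\R^2$ is open and invariant. Its complement is a subcomplex of dimension at
most $1$, on which every recurrent point is fixed or periodic. The surface $S$
has finitely generated homology, so it is a closed (possibly disconnected)
surface with finitely many punctures. The flow extends continuously to this
closed surface by fixing the punctures. By Young's theorem the invariant
measures on $S$ have zero entropy. The variational principle finishes the
proof.
\end{proof}

\section{Contact metrics on bundles over $M_A$}\label{S2}

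\subsection{\it The sub-Riemannian structure.}

Let $A$ be conformal, $n=2k$. Write $\R^n=E_+\oplus E_-$ and choose Euclidean
structures on the summands so that $A|_{E_\pm}=\la^{\pm1}R_\pm$ with $R_\pm$
orthogonal. Accordingly $y=(y_+,y_-)$ and $p=(a,b)$. Put
$$
u=\la^ta,\qquad v=\la^{-t}b .
$$
The cotangent lift of (\ref{deck}), also denoted $\hat A$, acts by
$$
(a,b)\mapsto(\la^{-1}R_+a,\la R_-b),\qquad (u,v)\mapsto(R_+u,R_-v).
$$
We choose $N$ and $\psi$ as follows.

\case1 For Theorem \ref{th1}, $k=1$, $E_\pm=\R$ and $R_\pm\in\{1,-1\}$. Let
$N=\{(x,z)\in\R\times\CC^m:x^2+|z|^2=1\}$ be the round sphere, and let $\sigma$
be the constant $1$. Let $Y$ be the Killing field generating
$z\mapsto e^{i\tau}z$. Its dual form is $\beta=\op{Im}\sum\bar z_jdz_j$ and its
momentum is $w=\zeta(Y)$. Put $\psi(x,z)=(R_-x,z)$ if $R_+=1$, and
$\psi(x,z)=(-R_-x,\bar z)$ if $R_+=-1$.

\case2 For Theorem \ref{th2}, let
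$N=\{(\sigma,x)\in E_+\times E_-:|\sigma|=|x|=1\}$ with the product metric,
and $\psi=(R_+,R_-)$. Here $z,Y,\beta,w$ are absent, and all terms containing
them are to be read as zero.

\smallskip
In both cases $\psi$ is an isometry and $|x|^2+|\beta|^2=1$. If $A$ is
diagonalizable with positive eigenvalues, then $\psi=\op{id}$ and
$M=M_A\times N$. In particular Corollary \ref{cor1} is the case
$A=A_0\oplus A_0$ of Theorem \ref{th2}. Define on $\C$
\begin{align}
\alpha&=\la^{-t}\sk{\sigma}{dy_+}+\la^t\sk{x}{dy_-}+\beta,\label{alpha}\\
2H&=p_t^2+|u|^2+|v|^2+|\zeta|^2-2\sk u\sigma\bigl(\sk vx+w\bigr).\label{Ham}
\end{align}
Substitution shows that $H\circ\hat A=H$ and $\hat A^*\alpha=\pm\alpha$. The
minus sign occurs only in case $1^\circ$ with $R_+=-1$.

\begin{lem}
$H$ is the Hamiltonian of a real-analytic sub-Riemannian structure on $M$ with
distribution $\Pi=\op{Ker}\alpha$, and $\Pi$ is contact.
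\end{lem}

\begin{proof}
Put $s=\sk u\sigma$. Since $|\sigma|=1$ and $|x|^2+|\beta|^2=1$,
\begin{equation}\label{squares}
2H=p_t^2+|u-s\sigma|^2+|v-sx|^2+|\zeta-s\beta|^2 .
\end{equation}
Thus $H\ge0$, and $H$ vanishes exactly on the multiples $s\alpha$.

For $s>0$ put $a=s\la^{-t}\sigma$, $b=s\la^tx$ and $Z=\sqrt s\,z$. Then
$$
s\alpha=\sk a{dy_+}+\sk b{dy_-}+\op{Im}\sum\bar Z_jdZ_j .
$$
The map $(s,t,\nu)\mapsto(a,b,Z)$ goes between manifolds of equal dimension
and has a smooth left inverse. Indeed, $s$ is the unique positive root of
$|a|^2|b|^2s^{-4}+|Z|^2s^{-1}=1$, this root is simple, $\la^t=s/|a|$, and then
$\sigma,x,z$ are determined. So $(y,a,b,Z)$ are local coordinates in which
$d(s\alpha)$ is the standard symplectic form, up to constant factors in its
summands.
\end{proof}

Because $\sk u\sigma\sk vx=\sk a\sigma\sk bx$, we have $H=H'+H''$ with
\begin{equation}\label{split}
H'=\tfrac12\bigl(p_t^2+|u|^2+|v|^2\bigr)-uw,\qquad
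H''=\tfrac12|\zeta|^2-\sk a\sigma\sk bx .
\end{equation}
The function $H'$ depends only on $t,p_t,p,w$. The function $H''$ depends only
on $p,\nu,\zeta$ and commutes with $w$. Hence $H'$, $H''$, $w$ and the
components of $p$ commute pairwise, and the structure is separable.

\subsection{\it Smooth integrals.}

We first integrate the flow on the covering $\C$. Let $d=\dim N$.

\begin{lem}\label{fiber}
There are analytic functions $f_1=H'',f_2,\dots,f_d$ of $(p,\nu,\zeta)$ which
commute with each other and with $w$, and which for almost every $p$ are
independent almost everywhere on $T^*N$.
\end{lem}

\begin{proof}
The momenta $p$ are parameters here. We use chains of subalgebras, as in
\cite{Th}.

\case1 $H''$ is the Hamiltonian of a spherical pendulum and is
$\op{O}(2m)$-invariant. Let $L_{il}$ be the angular momenta of
$\R^{2m}=\CC^m$. Put $w_j=L_{2j-1,2j}$ and $C_j=\sum_{i<l\le2j}L_{il}^2$, so
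that $w=\sum w_j$. The $2m$ functions $w_1,\dots,w_m,C_2,\dots,C_m,H''$
commute. In polyspherical coordinates
$$
C_j=p_{\gamma_j}^2+\frac{C_{j-1}}{\cos^2\gamma_j}+\frac{w_j^2}{\sin^2\gamma_j},
\qquad |\zeta|^2=p_\gamma^2+\frac{C_m}{\sin^2\gamma}.
$$
Each function in the list involves a new momentum, so they are independent.

\case2 Now $H''$ describes two coupled pendula. This system belongs to the
family of interacting tops of Reyman and Semenov-Tian-Shansky \cite{RS}; we
verify the additional integral directly. Write $\zeta=(\xi,\eta)$ with
$\xi\perp\sigma$, $\eta\perp x$, and put
\begin{gather*}
c_+=\sk a\sigma,\quad c_-=\sk bx,\quad P_+=|\xi|^2,\quad P_-=|\eta|^2,\\
S_+=|a|^2-c_+^2,\quad S_-=|b|^2-c_-^2 .
\end{gather*}
Along the flow of $H''$ we have $\dot c_+=\sk a\xi$, $\dot c_-=\sk b\eta$ and
$$
\ddot c_\pm=-P_\pm c_\pm+c_\mp S_\pm,\qquad
\dot P_\pm=2c_\mp\dot c_\pm,\qquad \dot S_\pm=-2c_\pm\dot c_\pm .
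$$
These equations show that the functions
\begin{equation}\label{FG}
F=P_+P_-+2\dot c_+\dot c_-+S_+S_-,\qquad G_\pm=P_\pm S_\pm-\dot c_\pm^2
\end{equation}
are conserved. Fix a basis $e_1,\dots,e_k$ of $E_+$ and set
$$
C_j^+=|a\wedge e_1\wedge\dots\wedge e_j\wedge\sigma\wedge\xi|^2,
\qquad 0\le j\le k-3 .
$$
Define $C_j^-$ in the same way from $b,x,\eta$. Up to a factor depending on
$a$ only, $C_j^+$ is the squared angular momentum of the rotation group of
$\langle a,e_1,\dots,e_j\rangle^\perp$. These groups are nested and preserve
$H''$ and $F$. So the $2k-2$ functions $H'',F,C_j^\pm$ commute.

For generic $p$, the functions $P_+,C^+_0,\dots,C^+_{k-3}$ depend triangularly
on the $k-1$ momenta of spherical coordinates adapted to this flag. The same
holds on the second sphere. The terms of highest degree in $\zeta$ of $2H''$
and $F$ are $P_++P_-$ and $P_+P_-$. Hence the Jacobian of our functions with
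respect to $\zeta$ is not identically zero.
\end{proof}

By (\ref{split}) the $\dim M$ components of the map
$\mathcal F=(H,p,f_1,\dots,f_d)$ commute on $T^*\C$. They are independent
almost everywhere, since only $H$ involves $p_t$. The map $\mathcal F$ is
proper over the set $\{a\ne0,\ b\ne0\}$: there $H''$ bounds $\zeta$, hence
$w$, and then $H'$ bounds $p_t$ and $t$. By Sard's theorem and the Liouville
theorem, the regular fibers of $\mathcal F$ over this set are unions of tori
and fill an open set of full measure.

To pass to $M$ we use flat functions, as in \cite{B1,BT1}. Let
$D=\{p:1<|a|<\la,\ b\ne0\}$ and
$$
\chi(p)=\exp\Bigl(-\frac1{|a|^2-1}-\frac1{\la^2-|a|^2}-\frac1{|b|^2}\Bigr)
\quad\text{on }D,
$$
with $\chi=0$ outside $D$. For a smooth function $f(p,\nu,\zeta)$ put
$$
[f]=\sum_{j\in\Z}(\chi f)\circ\hat A^j .
$$
This series converges with all derivatives on compact sets. Indeed, its terms
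vanish there for large positive $j$. For $j\to-\infty$ the function $\chi f$
is evaluated at points with $|b|=O(\la^{-|j|})$. Since $\chi$ is flat on
$\{b=0\}$, each derivative of $\chi f$ at these points decays faster than any
power of $\la^{-|j|}$. The chain rule contributes only a fixed power of
$\la^{|j|}$, because $\psi$ is an isometry. Thus $[f]$ is a smooth function on
$T^*M$.

Terms with different $j$ have supports with disjoint interiors, and $\chi$
commutes with every function independent of $y$. Therefore
$$
H,\ [p_1],\dots,[p_n],\ [f_1],\dots,[f_d]
$$
are in involution. The set $\{p\in D\}$ embeds in $T^*M$ as an open invariant
set of full measure. On it these functions are obtained from $\mathcal F$ by
the substitution $(p,f)\mapsto(\chi p,\chi f)$, whose Jacobian is
$\chi^{n+d}\bigl(1+\sk p{\nabla\ln\chi}\bigr)$. The last factor is analytic on
$D$ and tends to infinity as $b\to0$, so it vanishes only on a null set. Away
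from this set the tori found above are regular components of the common levels
of the new functions. This proves (a).

\subsection{\it Analytic integrals.}

We look at the leading term of an integral along an invariant manifold, in the
spirit of Ziglin \cite{Z}.

\begin{prop}\label{anal}
Let $I$ be a real-analytic first integral on $\{H>0\}\subset T^*M$. In the
coordinates $(y,t,u,v,p_t,\nu,\zeta)$ on $T^*\C$ it depends neither on $y$ nor
on $t$.
\end{prop}

\begin{proof}
Let $G\not\equiv0$ be any $\hat A$-invariant analytic integral on the
connected set $\{H>0\}\subset T^*\C$. Expand it in powers of $(p,\zeta)$ along
$\{p=0,\ \zeta=0,\ p_t>0\}$, and let $G_r$ be the first non-zero homogeneous
term. We have $H=\frac12p_t^2+H_t$, where $H_t$ is quadratic in $(p,\zeta)$.
The bracket with $H_t$ raises the degree, so $\{G,H\}=0$ gives $\p_tG_r=0$ at
fixed $p$.

Let $G_{ij}$ be the part of $G_r$ of degree $i$ in $a$ and degree $j$ in $b$.
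The map $\hat A$ acts isometrically on $u,v,\zeta$ and on the vectors
$\la^{\pm t}\p_{y_\pm}$, and $M$ is compact. Hence, for fixed $p_t$ and
$|a|,|b|,|\zeta|\le1$,
$$
|G_{ij}|\le C\la^{(i-j)t},\qquad
|\p_{y_\pm}G_{ij}|\le C\la^{(i-j\mp1)t}\qquad(t\in\R).
$$
The left sides do not depend on $t$. So $G_{ij}=0$ for $i\ne j$, and
$\p_yG_{ii}=0$. We conclude:
\begin{center}
$(*)$\quad $G_r$, written in terms of $u$ and $v$, depends neither on $y$ nor
on $t$.
\end{center}

Let $\bar I$ be the average of $I$ over $T^n$. Then $I-\bar I$ is an
$\hat A$-invariant analytic integral, and all its Taylor terms have zero
average. By $(*)$ it vanishes, so $I$ does not depend on $y$.

On $\R^n\times N\times\R$ the transformations
\begin{equation}\label{shift}
(y_+,y_-,\nu,t)\mapsto(\la^sy_+,\la^{-s}y_-,\nu,t+s)
\end{equation}
preserve $H$ and commute with $\hat A$. Their cotangent lifts fix
$u,v,p_t,\zeta$. Hence the derivative $G=\p_tI$, taken at fixed $u$ and $v$,
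is again an $\hat A$-invariant analytic integral. If $G\not\equiv0$, then
$G_r=\p_tI_r$, where $I_r$ is the Taylor term of $I$ of degree $r$. By $(*)$
the function $I_r$ is affine in $t$, and by $\hat A$-invariance it is bounded
in $t$. So $G_r=0$, a contradiction.
\end{proof}

Thus every analytic integral commutes with a component $a_1$ of $a$ and with
the generator $J=p_t+\ln\la\,\bigl(\sk a{y_+}-\sk b{y_-}\bigr)$ of
(\ref{shift}). Suppose there were $\dim M$ independent commuting analytic
integrals. Then $\op{sgrad}J$ and $\op{sgrad}a_1$ would both be tangent to
their regular levels, which are Lagrangian. This would give $\{J,a_1\}=0$ on
an open set, whereas $\{J,a_1\}=\pm a_1\ln\la$. This proves (c).

\subsection{\it The value of the entropy.}

The function $|a||b|+w^2$ is a continuous integral on $T^*M$, homogeneous of
degree $2$. On the covector $s\alpha$ it equals $s^2(|x|+|z|^4)$, which is
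positive for $s\ne0$. So $H+|a||b|+w^2$ is proper, and $Q$ is exhausted by the
compact invariant sets $K_j=Q\cap\{|a||b|+w^2\le j\}$. Our definition of
entropy therefore agrees with the one in \cite{K}.

The set $\{p=0,\ \zeta=0,\ p_t=1\}\subset Q$ is an invariant copy of $M$, on
which the flow is generated by $\p_t$. Its time-one map acts on the fiber
$\{t=0\}$ as $(A\times\psi)^{-1}$. Hence $\hht\ge k\ln\la$.

For the opposite inequality consider the space $\PP$ of the variables
$(u,v,p_t,\nu,\zeta)$. The flow on $T^*\C$ projects to a flow
$\varphi_\tau$ on $\PP$. With $\kappa=\ln\la$ it is given by
\begin{equation}\label{euler}
\dot u=\kappa p_tu,\qquad \dot v=-\kappa p_tv,\qquad
\dot p_t=-\kappa\bigl(|u|^2-|v|^2-uw\bigr),
\end{equation}
while $(\nu,\zeta)$ moves by the Hamiltonian $H''-uw$. Note that $H''$ depends
on $p$ only through the conserved tensor $a\otimes b=u\otimes v$. Let $\Gamma$
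be the closure of the group of transformations of $\PP$ generated by
$(R_+,R_-,\psi)$ and the flow of $Y$. It is compact and commutes with
$\varphi_\tau$. We apply (\ref{bowen}) to the restrictions to $K_j$ of the
factor maps
$$
T^*M\ \stackrel{\pi_1}\longrightarrow\ (\PP\times\R)/\hat A\
\stackrel{\pi_2}\longrightarrow\ \PP/\Gamma ,
$$
where $\pi_1$ forgets $y$ and $\pi_2$ forgets $t$.

\smallskip
{\em The fibers of $\pi_1$.} These are tori with the $\hat A$-invariant flat
metrics $\la^{-2t}|dy_+|^2+\la^{2t}|dy_-|^2$. Two trajectories on $T^*\C$ that
start in the same fiber differ at all times by one translation
$\delta=(\delta_+,\delta_-)$. We may assume $t(0)\in[0,1]$. Let $t_{\min}$ and
$t_{\max}$ be the extreme values of $t$ during the time $[0,T]$. The two
trajectories stay $2\varepsilon$-close if
$$
|\delta_+|\le\varepsilon\la^{t_{\min}},\qquad
|\delta_-|\le\varepsilon\la^{-t_{\max}} .
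$$
The torus is covered by $C_\varepsilon\la^{k(t_{\max}-t_{\min})}$ such boxes.
By (\ref{squares}), $|\dot t|=|p_t|\le1$ on $Q$, so $t_{\max}-t_{\min}\le T$.
Hence $h\le k\ln\la$ for these fibers.

\smallskip
{\em The fibers of $\pi_2$.} A fiber consists of the points $(\gamma q,t)$ with
$q\in\PP$ fixed, $\gamma\in\Gamma$ and $t\in[0,1]$. At time $\tau$ such a point
is at $(\gamma\varphi_\tau(q),t+\theta(\tau))$, where $\theta$ does not depend
on $\gamma$ or $t$. The motion is equicontinuous in $(\gamma,t)$, so $h=0$.

\smallskip
{\em The base.} The term $-uw$ only rotates $T^*N$ along $Y$. Therefore the
flow on $\PP/\Gamma$ is also a factor of the flow on $\PP$ given by
(\ref{euler}) and by the motion of $(\nu,\zeta)$ under $H''$ alone. Consider an
ergodic measure of the latter flow. It is carried by a set on which
$u\otimes v$, $w$, $H'$, $H''$ are constant and $u,v$ lie on fixed lines. There
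the flow is a subsystem of a direct product of two flows. The first is
(\ref{euler}) on the sphere $\{H'=\op{const}\}\subset\R^3$, and it has zero
entropy by Lemma \ref{dim2}. The second is the flow of $H''$, with $a$ and $b$
fixed, on a compact energy level in $T^*N$. We divide it by its symmetry
group, which does not change the entropy.

\case1 The orbits of $\op{O}(2m)$ are distinguished by
$(x,\dot x,|\zeta|^2)$. On an energy level $|\zeta|^2$ is a function of $x$. So
the quotient is a compact semi-algebraic set of dimension at most $2$.

\case2 The orbits of the stabilizer of $(a,b)$ in $\op{O}(k)\times\op{O}(k)$
are distinguished by $(c_\pm,\dot c_\pm,P_\pm)\in\R^6$. Fix the values of the
integrals $H''$, $F$, $G_\pm$. Then $P_-=2H''+2c_+c_--P_+$, and (\ref{FG})
gives $\dot c_\pm^2=P_\pm S_\pm-G_\pm$ and
$$
(F-P_+P_--S_+S_-)^2=4(P_+S_+-G_+)(P_-S_--G_-).
$$
For given $(c_+,c_-)$ this is a monic quartic equation in $P_+$. So each common
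level in the quotient has finitely many points over each $(c_+,c_-)$, and is a
compact semi-algebraic set of dimension at most $2$.

\smallskip
By Lemma \ref{dim2} and \S\ref{S1.2} the second flow has zero entropy in both
cases. Hence so does the image of $K_j$ in $\PP/\Gamma$. Now (\ref{bowen})
gives $\hht(K_j)\le k\ln\la$ for all $j$. Theorems \ref{th1} and \ref{th2} are
proved.

\section{The monodromy of a separable contact structure}\label{S3}

In Theorem \ref{th3} the implication (iii)$\Rightarrow$(ii) follows from
\S\ref{S2}, and (ii)$\Rightarrow$(i) is trivial. We prove
(i)$\Rightarrow$(iii). The idea is that too rich a spectrum would produce two
independent characteristic directions on a hypersurface of the symplectic
manifold $\Sigma$.

\subsection{\it Additional integrals.}

Let $\Phi$ be the cotangent lift of $A\times\psi$, so that
$H_t\circ\Phi^j=H_{t-j}$. It acts on the space $V$ of the momenta $p$ by
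$B=(A^{\top})^{-1}$, and it suffices to prove that $B$ is conformal. Write
$V=\bigoplus_{\mu\ne0}V_\mu$, where $V_\mu$ is the generalized eigenspace
belonging to the eigenvalues of modulus $e^\mu$. Since $|\det B|=1$, both signs
of $\mu$ occur.

For each $\mu>0$ with $V_\mu\oplus V_{-\mu}\ne0$, let $X_\mu$ be the operator
equal to $1$ on $V_\mu$, to $-1$ on $V_{-\mu}$, and to $0$ on the other
summands. Let $X_0$ be the logarithm of the unipotent part of $B$. Denote by
$\mathcal X$ the set consisting of $X_0$ and all the $X_\mu$. For
$X\in\mathcal X$ and a function $f(p,\nu,\zeta)$ put
$$
X\cdot f=\frac d{ds}\Big|_{s=0}f(e^{sX}p,\nu,\zeta).
$$

Fix $t$, give $N$ the metric defined by $H_t|_{p=0}$, and write
$$
H_t=\tfrac12|\zeta|^2+\ell+U(p)+W(p,\nu).
$$
Here $\ell=\zeta(Y_p)$ for a vector field $Y_p$ on $N$ that is linear in $p$.
The functions $U$ and $W$ are quadratic in $p$, and $W$ has zero mean over $N$.

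\begin{lem}\label{comm}
The function $W$ is a sum of pairings between $V_\mu$ and $V_{-\mu}$. Moreover
$\{X\cdot H_t,H_t\}=0$ for all $X\in\mathcal X$.
\end{lem}

\begin{proof}
Put $\ell_j=\ell\circ\Phi^j$, and define $U_j$ and $W_j$ likewise. For fixed
$p$ we expand the identity $\{H_t,H_{t-j}-H_t\}=0$ on $T^*N$ in powers of
$\zeta$.

The terms of degree $2$ say that $\ell_j-\ell$ is the momentum of a Killing
field. So the component $Y_p^\perp$ of $Y_p$ that is $L^2$-orthogonal to the
space $\mathcal K$ of Killing fields defines a $\Phi$-invariant function. In
particular $\|Y^\perp_{Bp}\|=\|Y^\perp_p\|$. As $B$ is hyperbolic,
$Y^\perp=0$, and so $\ell\in V^*\otimes\mathcal K$.

The terms of degree $1$ now say that the gradient of $W_j-W$ is a commutator
of Killing fields. It is therefore divergence-free. Thus $W_j-W$ is harmonic
with zero mean, and $W_j=W$. It follows that for every $\nu$ the quadratic form
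$W(\cdot,\nu)$ has a bounded two-sided orbit under $B$. Such a form is a
combination of eigenvectors with eigenvalues of modulus $1$. So it only pairs
$V_\mu$ with $V_{-\mu}$, and $X\cdot W=0$ for all $X\in\mathcal X$.

We have obtained $H_{t-j}-H_t=\ell_j-\ell+U_j-U$. Functions of $p$ commute with
$H_t$, hence so do all the differences $\ell_j-\ell$. Let
$\mathcal L\subset V^*\otimes\mathcal K$ be the span of the $\ell_j$. On the
finite-dimensional space $V^*\otimes\mathcal K$ the map $\Phi$ acts as the
tensor product of $B^\top$ and an orthogonal operator, so $1$ is not an
eigenvalue. Thus $\mathcal L=(\Phi-1)\mathcal L$ is spanned by differences, and
all of $\mathcal L$ commutes with $H_t$.

On $V^*\otimes\mathcal K$ the operator $X_\mu$ is a difference of spectral
projections of $\Phi$, and $X_0$ is the logarithm of the unipotent part of
$\Phi$. These are polynomials in $\Phi$, so $X\cdot\ell\in\mathcal L$. Finally,
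$X\cdot H_t=X\cdot\ell+X\cdot U$.
\end{proof}

\subsection{\it The contact condition.}

Let $\Sigma\subset T^*\C$ be the symplectic submanifold from \S\ref{S1.1}. On
it $p_t=0$, so we write its covectors as $\theta=(p,\zeta)$. Put
$X\theta=(Xp,0)$.

\begin{lem}\label{span}
For $\theta\in\Sigma$, the covectors $\theta$ and $X\theta$, $X\in\mathcal X$,
span a space of dimension at most $2$.
\end{lem}

\begin{proof}
The slice $\Sigma_t\subset\Sigma$ with a given $t$ is a hypersurface, so the
symplectic form restricted to it has a one-dimensional kernel. We regard
$\Sigma_t$ as the set of non-zero covectors in $T^*(T^n\times N)$ on which
$H_t=0$. Write $H_t=\frac12\mathcal B(\theta,\theta)$ with $\mathcal B$
symmetric. For $\theta\in\Sigma_t$ we have $\op{Ker}\mathcal B=\R\theta$.

The function $G=X\cdot H_t=\mathcal B(\theta,X\theta)$ vanishes on $\Sigma_t$,
so $\op{sgrad}G$ is skew-orthogonal to $\Sigma_t$. By Lemma \ref{comm} its flow
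preserves $H_t$, so $\op{sgrad}G$ is also tangent to $\Sigma_t$. Hence for all
$X\in\mathcal X$ these vectors lie in the kernel line. The projection of
$\op{sgrad}G(\theta)$ to $T^n\times N$ is $\mathcal B(X\theta,\cdot)$.
Therefore the $X\theta$ span at most a line modulo $\R\theta$.
\end{proof}

The map $p:\Sigma\to V$ is the moment map of a free torus action on a
symplectic manifold, so it is a submersion. Let $\Sigma'\subset\Sigma$ be the
open dense set on which $p$ has a non-zero component in every non-zero
$V_\mu$. On $\Sigma'$ the covectors $X_\mu\theta$, $\mu>0$, are linearly
independent.

Suppose there is more than one operator $X_\mu$, $\mu>0$. By Lemma \ref{span}
there are exactly two, and each $\theta\in\Sigma'$ is a linear combination of
the two covectors $X_\mu\theta$. This forces $\zeta=0$ on $\Sigma'$, hence on
$\Sigma$. It also forces $V_\mu=0$ or $V_{-\mu}=0$ for each $\mu$, because
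$X_\mu$ acts on these spaces with opposite signs. By Lemma \ref{comm}, $W=0$.
Then $H_t(p,\nu,0)=U(p)$ does not depend on $\nu$, and the line $\R\theta$
depends on $t$ only. So the submersion $p$ has rank at most $2$, and $n=2$.
But for $n=2$ there is only one operator $X_\mu$, $\mu>0$, a contradiction.

Thus $V=V_\mu\oplus V_{-\mu}$, and the spectrum lies on two reciprocal circles.
Write $p=(a,b)$ accordingly. On $\Sigma'$ the covectors $\theta=(a,b,\zeta)$
and $X_\mu\theta=(a,-b,0)$ are independent, so $X_0\theta$ is a linear
combination of them. Hence $X_0a\in\R a$ and $X_0b\in\R b$. Since $X_0$ is
nilpotent, $X_0p=0$. This holds for an open set of $p$, so $X_0=0$ and $B$ is
diagonalizable. Theorem \ref{th3} is proved.

\section{Concluding remark: the range of the results}

A symplectic manifold with a free Hamiltonian $T^n$-action has dimension at
least $2n$. Applied to $\Sigma$, this shows that a $T^n$-invariant contact
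structure on $\C$ requires $\dim M\ge2n-1$. So the dimension $4k-1$ in Theorem
\ref{th2} is the least possible. For $n=2$, Theorem \ref{th1} together with
\cite{K} realizes every admissible dimension.

Two questions remain open here. For $k\ge2$ we do not know whether separable
examples exist in all larger odd dimensions. Also, Theorem \ref{th3} says
nothing about non-separable metrics: we do not know whether a non-conformal
matrix, such as the companion matrix of $z^3-z-1$, can be the monodromy of an
integrable contact sub-Riemannian structure of some other kind.

\end{document}
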